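\documentclass[12pt,reqno]{article}
\usepackage[leqno]{mathtools}
\usepackage{amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{An Elementary Proof that Basic Forms\\ Descend to the Geometric Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

A theorem of Watts identifies the diffeological forms on the quotient of a manifold by a compact Lie group with the basic forms on the manifold. We give a short proof whose only tools are the Baire category theorem and the rank theorem of calculus. It uses no slices and no induction on the group. It does not use compactness of the group either, and so it proves the theorem for every smooth action of a second-countable Lie group.

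\section{Introduction}

The quotient $M/G$ of a manifold by a Lie group action is seldom a manifold, but it always has a diffeology, and hence a de Rham complex. For compact $G$, Watts proved in his thesis that pullback by the quotient map $\pi:M\to M/G$ is an isomorphism from this complex onto the basic forms on $M$ (see \cite[Theorem 3.20]{watts12}). His comparisons with orbifold forms and with Sjamaar forms rest on this theorem. In this paper I give a simpler proof of it (see Theorem~\ref{t:main}).

The difficulty is the following. Suppose that two smooth maps $p_1,p_2:U\to M$ satisfy $p_2(u)=g(u)\cdot p_1(u)$ for all $u$. One has to show that $p_1^*\alpha=p_2^*\alpha$ for each basic form $\alpha$. If $g(u)$ is smooth in $u$, then this follows from the chain rule (see \cite[Lemma 5.1]{kw16}). In general, $g(u)$ cannot even be chosen continuously.

Watts first treats finite groups, then reduces to connected groups, and then inducts on $\dim G$. The inductive step uses the slice theorem to transfer both the quotient and the form to a slice. It breaks down at fixed points, which are handled by an estimate of Karshon for orthogonal representations. Karshon and Watts \cite{kw16} extend the theorem to actions whose identity component acts properly, using the slice theorem and quotients in stages. The version for proper Lie groupoids in \cite{watts13} takes the compact case as an input. There is a second route, through the corresponding theorem for regular foliations due to Hector, Mac\'ias-Virg\'os and Sanmart\'in-Carb\'on \cite{hms11}. Miyamoto \cite{miyamoto21} extends that theorem to a class of singular foliations, and with the help of slices recovers the result of \cite{kw16}. Lin \cite{lin26} uses it to treat locally free actions that need not be proper.

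The proof here replaces these reductions with two observations. First, at a dense set of points $u$, the group elements can be chosen to converge along any sequence tending to $u$ (see Lemma~\ref{l:baire}). Second, convergence alone, at any rate, gives the chain rule modulo vectors tangent to the orbit (see Lemma~\ref{l:chain}). A basic form does not detect such vectors, and the theorem follows. Neither observation needs the action to be proper or locally free. Karshon and Watts expected that their hypothesis could be weakened (see \cite[Remark 1.2]{kw16}); I do not know of an earlier proof that removes it.

Several ingredients are borrowed. Covering $U$ by closed sets and passing to their interiors is how Watts treats finite groups, and the Baire theorem plays this role for countable families in \cite{hms11}, \cite{miyamoto21} and \cite{lin26}. Lemma~\ref{l:baire} is an instance of the classical argument of Kuratowski and Fort for generic continuity of set-valued maps (see \cite{fort51}). Taking difference quotients along a sequence is an idea from Karshon's fixed-point argument (see \cite[Lemma 3.14]{watts12}). What I add is that, once the group elements converge, the rank theorem controls these difference quotients on every orbit of every action.

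Section~\ref{s:quotient} recalls the definitions and proves the formal half of the theorem. Section~\ref{s:descent} contains the two lemmas and the proof of the theorem. Section~\ref{s:examples} gives two examples showing the limits of the argument.

\section{Forms on the Geometric Quotient}\label{s:quotient}

Manifolds and Lie groups are Hausdorff and second-countable. Throughout, $G$ is a Lie group, possibly disconnected, acting smoothly on a manifold $M$. Our reference for diffeology is \cite{iglesias13}, but we need only the following definitions.

\begin{definition}[Plots and Forms]
Let $U$ be an open subset of a Euclidean space. A \emph{plot} $U\to M$ is a smooth map. A \emph{plot} $p:U\to M/G$ is a map that has a \emph{local lift} about each point of $U$; that is, a plot $q:V\to M$ on an open neighbourhood $V$ of the point with $p|_V=\pi\circ q$. A \emph{$k$-form} $\beta$ on either space assigns an ordinary form $\beta(p)\in\Omega^k(U)$ to each plot $p$ with domain $U$, subject to
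$$\beta(p\circ F)=F^*(\beta(p))$$
for all smooth maps $F$ from Euclidean open sets to $U$. The exterior derivative and the wedge product are computed plot by plot.
\end{definition}

By evaluating on inverses of charts, one identifies such forms on a manifold with ordinary forms, so that $\alpha(q)=q^*\alpha$. The pullback of a form $\beta$ on $M/G$ is defined by $q^*(\pi^*\beta)=\beta(\pi\circ q)$ for all plots $q$ of $M$. Thus $\pi^*$ respects exterior derivatives and wedge products.

\begin{definition}[Basic Forms]
For $x\in M$, let $A_x:G\to M$ send $h$ to $h\cdot x$. The tangent space to the orbit, $T_x(G\cdot x)$, is the image of the differential of $A_x$ at the identity $e$. A form on $M$ is \emph{horizontal} if it vanishes whenever one of its arguments is tangent to an orbit. It is \emph{basic} if, in addition, it is $G$-invariant.
\end{definition}

The next proposition is standard. We follow the route indicated in \cite[Remark 3.3]{kw16} and \cite[Lemma 3.3]{watts13}.

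\begin{proposition}[The Formal Half]\label{p:formal}
The map $\pi^*$ is injective, and each form in its image is basic.
\end{proposition}

\begin{proof}
Let $\beta$ be a $k$-form on $M/G$, and set $\alpha=\pi^*\beta$. If $q:V\to M$ is a local lift of a plot $p$, then $\beta(p)|_V=q^*\alpha$. So $\alpha$ determines $\beta$.

Let $a,\pr:G\times M\to M$ be the action and the projection. Since $\pi\circ a=\pi\circ\pr$, we have $a^*\alpha=\pr^*\alpha$. Restricting this identity to $\{g\}\times M$ gives $g^*\alpha=\alpha$. For $k\geq1$, evaluating it at $(e,x)$ on vectors $(\xi,0),(0,w_2),\dots,(0,w_k)$ gives
$$\alpha\big((A_x)_*\xi,w_2,\dots,w_k\big)=\alpha(0,w_2,\dots,w_k)=0.$$
Hence $\alpha$ is basic.
\end{proof}

\section{Descent of Basic Forms}\label{s:descent}

We will use two textbook facts (see, for example, \cite{lee13}).
\begin{itemize}
\item (Baire Category Theorem) In an open subset of a Euclidean space, a countable union of nowhere dense sets has dense complement.
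\item (Rank Theorem) If a smooth map between manifolds has constant rank, then there are charts centred at any given point and at its image in which the map is linear.
\end{itemize}

For the next two lemmas, fix plots $p_1,p_2:U\to M$ with $\pi\circ p_1=\pi\circ p_2$. Thus, for each $u\in U$, the set
$$E(u):=\{g\in G\mid p_2(u)=g\cdot p_1(u)\}$$
is nonempty.

\begin{lemma}[Convergent Choices]\label{l:baire}
There is a dense subset $D\subseteq U$ with the following property. If $u\in D$, $g\in E(u)$, and $u_n\to u$ in $U$, then there exist $g_n\in E(u_n)$ with $g_n\to g$.
\end{lemma}

\begin{proof}
Choose a metric inducing the topology of $G$. Since $G$ is locally compact and second-countable, it has a countable family $\mathcal{K}$ of compact subsets such that each point of $G$ lies in members of $\mathcal{K}$ of arbitrarily small diameter. For $K\in\mathcal{K}$, let
$$C_K:=\{u\in U\mid E(u)\cap K\neq\emptyset\}.$$
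This is the projection to $U$ of a closed subset of $U\times K$. As $K$ is compact, $C_K$ is closed in $U$, and so its boundary $\partial C_K$ in $U$ is nowhere dense. By the Baire category theorem, $D:=U\smallsetminus\bigcup_{K\in\mathcal{K}}\partial C_K$ is dense.

Let $u$, $g$ and $u_n$ be as in the statement. If $g\in K\in\mathcal{K}$, then $u$ lies in $C_K$ but not in $\partial C_K$, and so it is an interior point of $C_K$. Hence, for large $n$, we have $u_n\in C_K$, which gives $\dist(g,E(u_n))\leq\diam K$. Since $\diam K$ can be made arbitrarily small, $\dist(g,E(u_n))\to0$.
\end{proof}

\begin{lemma}[Chain Rule Modulo the Orbit]\label{l:chain}
Let $u\in D$ and $g\in E(u)$. Then for every $v\in T_uU$, the vector $(p_2)_*v-g_*(p_1)_*v$ is tangent to the orbit through $p_2(u)$.
\end{lemma}

\begin{proof}
Set $x=p_1(u)$ and $y=p_2(u)=g\cdot x$. The map $A_x$ has constant rank, since $A_x(hh')=h\cdot A_x(h')$. Its differential at $g$ has image $L:=T_y(G\cdot y)$, since $A_x(hg)=A_y(h)$. Choose charts centred at $g$ and $y$ in which $A_x$ is linear, and compute in the chart at $y$. Then $L$ is a linear subspace of the coordinate space, and $h\cdot x\in L$ for all $h$ near $g$.

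For large $n$, set $u_n=u+v/n$, and use Lemma~\ref{l:baire} to choose $g_n\in E(u_n)$ with $g_n\to g$. Since $p_2(u_n)=g_n\cdot p_1(u_n)$, for large $n$ we have
\begin{equation}\label{e:key}
n\big(p_2(u_n)-p_2(u)\big)-n\big(g_n\cdot p_1(u_n)-g_n\cdot p_1(u)\big)=n\big(g_n\cdot x-g\cdot x\big)\in L.
\end{equation}
The first term on the left tends to $(p_2)_*v$. For the second, consider the map $f(h,t):=h\cdot p_1(u+tv)$, which is smooth near $(g,0)$. That term equals
$$\int_0^1\frac{\partial f}{\partial t}(g_n,s/n)\,ds,$$
which tends to $\frac{\partial f}{\partial t}(g,0)=g_*(p_1)_*v$ by continuity of $\frac{\partial f}{\partial t}$. Since $L$ is closed, taking the limit in \eqref{e:key} yields $(p_2)_*v-g_*(p_1)_*v\in L$.
\end{proof}

We can now prove the theorem. The case of compact $G$ is \cite[Theorem 3.20]{watts12}.

\begin{theorem}[Basic Forms Descend]\label{t:main}
For any smooth action of a Lie group $G$ on a manifold $M$, the pullback $\pi^*$ is an isomorphism of differential graded algebras from the diffeological forms on $M/G$ onto the basic forms on $M$.
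\end{theorem}

\begin{proof}
By Proposition~\ref{p:formal}, it remains to write a given basic $k$-form $\alpha$ as a pullback.

Let $p_1,p_2:U\to M$ be plots with $\pi\circ p_1=\pi\circ p_2$. Take $u\in D$, $g\in E(u)$, and $v_1,\dots,v_k\in T_uU$. Then
\begin{align*}
\alpha\big((p_2)_*v_1,\dots,(p_2)_*v_k\big)
&=\alpha\big(g_*(p_1)_*v_1,\dots,g_*(p_1)_*v_k\big)\\
&=\alpha\big((p_1)_*v_1,\dots,(p_1)_*v_k\big).
\end{align*}
The first equality holds by Lemma~\ref{l:chain} and horizontality, and the second by invariance. (For $k=0$, only invariance is needed.) So $p_1^*\alpha=p_2^*\alpha$ on the dense set $D$, and by continuity on all of $U$.

We finish with the usual gluing (compare \cite[6.38]{iglesias13}). Let $p:U\to M/G$ be a plot. By the previous paragraph, the forms $q^*\alpha$, where $q$ runs over all local lifts of $p$, agree on overlaps. They therefore define a form $\beta(p)$ on $U$. If $F:W\to U$ is smooth, then the maps $q\circ F$ are local lifts of $p\circ F$ whose domains cover $W$, and so $\beta(p\circ F)=F^*(\beta(p))$. Thus $\beta$ is a $k$-form on $M/G$. Any plot $q$ of $M$ is a lift of $\pi\circ q$, so $\beta(\pi\circ q)=q^*\alpha$; that is, $\pi^*\beta=\alpha$.
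\end{proof}

\section{Two Counterexamples}\label{s:examples}

\begin{example}[The Dense Set is Needed]
Let the circle act on $\CC$ by rotations, and take $p_1(u)=u$ and $p_2(u)=\bar{u}$ on $U=\CC$. For $u\neq0$, the only element of $E(u)$ is $\bar{u}/u$, which has no limit as $u\to0$. The conclusion of Lemma~\ref{l:chain} also fails at $u=0$ for every $g$: the orbit there is a point, and a reflection is not a rotation. So even for compact groups one cannot always take $D=U$. The proof of Theorem~\ref{t:main} reaches such points by continuity, without having to examine them.
\end{example}

\begin{example}[Second Countability is Needed]
This example is taken from \cite{lin26}. Give the group $\RR$ the discrete topology, and let it act on the usual real line by translations. The form $dx$ is basic. The quotient is a single point, and so has no nonzero $1$-forms. Thus Theorem~\ref{t:main} fails if groups with uncountably many components are allowed.
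\end{example}

\end{document}
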